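\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[paper=a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of nonlocal geometric rigidity]{A short proof of the nonlocal geometric rigidity inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scott's nonlocal geometric rigidity inequality bounds the distance of a deformation from a rigid motion, in a Gagliardo-type seminorm, by a weighted $L^p$ norm of the changes in bond length. We give a short, self-contained proof. Each bond is tied to one longer parallel bond by a rigid truss with $n+4$ nodes, and the contribution of the longer bonds is then absorbed. Neither a decomposition into scales nor a compactness argument is needed. The proof covers all the dimensions, exponents and kernels of the original theorem, and it extends the theorem from Lipschitz domains to domains with interior corkscrews, John domains among them. The nonlocal Korn inequality follows in the same way.
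\end{abstract}

\maketitle

\section{Introduction}

A map $v$ from a domain $\Omega\subset\R^n$ to $\R^n$ that preserves all distances agrees with an element of
\[
\scR:=\{x\mapsto Qx+b \,:\, Q^TQ=I,\ b\in\R^n\},
\]
the class of \emph{rigid motions}. For a general map, the change in length of the bond joining $x$ to $y$ is
\[
\delta(x,y)=\delta[v](x,y):=\big|\,|v(x)-v(y)|-|x-y|\,\big|.
\]
In the language of peridynamics \cite{Silling}, $\delta(x,y)=|x-y|\,|\mathrm{e}[v](x,y)|$, where $\mathrm{e}[v](x,y)=\frac{|v(x)-v(y)|}{|x-y|}-1$ is the microstrain. A kernel $\rho\ge0$ and an exponent $p\in[1,\infty)$ determine the energy
\[
E(v):=\int_\Omega\int_\Omega\rho(x-y)\,\delta(x,y)^p\dd y\dd x.
\]
Scott \cite[Theorem 2.1]{Scott} proved that, on a bounded Lipschitz domain and for a wide class of kernels, each $v$ admits a single $\psi\in\scR$ with
\begin{equation}\label{eq:intro}
\int_\Omega\int_\Omega\rho(x-y)\,|(v-\psi)(x)-(v-\psi)(y)|^p\dd y\dd x\le C\,E(v).
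\end{equation}
This estimate is the source of the coercivity in his derivation of linearized peridynamics.

The purpose of this paper is to prove \eqref{eq:intro} in an elementary way. The idea is to compare a short bond $(x,x+h)$ with a parallel bond $(a,a+\lambda h)$, where $\lambda$ is a large fixed number and $a$ is a nearby point at which the longer bond fits in $\Omega$. We add $n$ more points to the four endpoints so that together they form a rigid truss. Linear algebra then gives, for $u=v-\psi$ and any affine $\psi$,
\begin{equation}\label{eq:idea}
|u(x+h)-u(x)|\le\frac1\lambda\,|u(a+\lambda h)-u(a)|+C\sum_{\text{bars }\{y,z\}}\delta(y,z).
\end{equation}
Integrate the $p$-th power against $\rho(h)\dd x\dd h$. After a piecewise linear change of variables, each bar contributes at most $CE(v)$. The first term on the right contributes at most half of the left-hand side of \eqref{eq:intro}, and is absorbed. Only bonds longer than a fixed length remain, and for these an $L^p$ bound on $v-\psi$ is enough. That bound comes from the same linear algebra.

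\section{Setup and main results}

Throughout, $n\ge1$ and $p\in[1,\infty)$, and a domain is a nonempty connected open set. We write $B(x,r)$ for open balls, $|h|_1=\sum_i|h_i|$, and $\|\cdot\|$ for the operator norm of a matrix. The standard basis of $\R^n$ is $e_1,\dots,e_n$, and $e_0:=0$. Measurable maps are represented by everywhere defined Borel maps. The nonlocal seminorm and norm are
\[
[u]_{\cS^{\rho,p}(\Omega)}^p:=\int_\Omega\int_\Omega\rho(x-y)|u(x)-u(y)|^p\dd y\dd x,
\qquad
\|u\|_{\cS^{\rho,p}(\Omega)}^p:=\|u\|_{L^p(\Omega)}^p+[u]_{\cS^{\rho,p}(\Omega)}^p.
\]
Our hypotheses on the kernel are those of \cite{Scott}:
\begin{gather}
\rho\ge0\text{ is radial and radially nonincreasing, and }|z|^p\rho(z)\in L^1_{\mathrm{loc}}(\R^n);\tag{K}\label{K}\\
\rho(r/2)\le q\,\rho(r)\ \text{ for }0<r<r_0,\quad\text{for some }r_0>0\text{ and }0<q<2^{n+p}.\tag{$\mathrm{K_{GR}}$}\label{KGR}
\end{gather}
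Iterating \eqref{KGR} and using monotonicity, we have for each integer $j\ge0$
\begin{equation}\label{eq:doubling}
\rho(h)\le q^j\rho(z)\qquad\text{whenever }0<|z|\le2^j|h|<r_0.
\end{equation}
If $\rho$ vanishes on $(0,\infty)$, then both sides of \eqref{eq:intro} are zero. We exclude this case from now on.

Of the domain we require only the interior corkscrew condition: there are $\kappa\in(0,1)$ and $r_1>0$ such that
\begin{equation}\tag{D}\label{D}
\Omega\cap B(x,r)\text{ contains a ball of radius }\kappa r\quad\text{for all }x\in\Omega\text{ and }0<r\le r_1.
\end{equation}
Every bounded Lipschitz domain satisfies \eqref{D}, since each of its points is the vertex of a finite cone of fixed height and aperture contained in the domain \cite[Chapter 4]{AF}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded domain satisfying \eqref{D}, and let $\rho$ satisfy \eqref{K} and \eqref{KGR}. There is $C=C(n,p,\rho,\Omega)$ such that every measurable $v:\Omega\to\R^n$ admits $\psi\in\scR$ with
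\[
\|v-\psi\|_{\cS^{\rho,p}(\Omega)}^p\le C\int_\Omega\int_\Omega\rho(x-y)\,|x-y|^p\,|\mathrm{e}[v](x,y)|^p\dd y\dd x=C\,E(v).
\]
\end{theorem}

For Lipschitz $\Omega$ and $\|v\|_{\cS^{\rho,p}(\Omega)}<\infty$ this is \cite[Theorem 2.1]{Scott}, together with its full-norm version \cite[Corollary 3.9]{Scott}. The variational convergence theorem of \cite{Scott} uses rigidity only through that corollary, and we do not repeat its derivation.

Changing only the linear algebra in the proof gives the nonlocal Korn inequality, which for Lipschitz domains is \cite[Theorem 2.7]{Scott}.

\begin{theorem}\label{thm:korn}
Let $\Omega$ and $\rho$ be as in Theorem~\ref{thm:main}. There is $C=C(n,p,\rho,\Omega)$ such that every measurable $v:\Omega\to\R^n$ admits a map $\psi(x)=Ax+b$, $A^T=-A$, with
\[
\|v-\psi\|_{\cS^{\rho,p}(\Omega)}^p\le C\int_\Omega\int_\Omega\rho(x-y)\left|(v(x)-v(y))\cdot\frac{x-y}{|x-y|}\right|^p\dd y\dd x.
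\]
\end{theorem}

\subsection{Local and nonlocal rigidity}

Quantitative rigidity in terms of the deformation gradient goes back to John \cite{John}, Kohn \cite{Kohn}, and Friesecke, James and M\"uller \cite{FJM}. We know of two earlier proofs of nonlocal estimates of the form \eqref{eq:intro}.

Scott \cite{Scott} starts from a geometric lemma of Kohn. He derives an $L^p$ estimate on $\Omega\cap B(x,r)$ that is uniform in $x$ and $r$, and refines it so that only bonds of length comparable to $r$ appear. At each dyadic scale he glues the local rigid motions with a partition of unity. He then estimates the gradients of the differences of successive approximations and sums a weighted double series.

Harutyunyan and Mikayelyan \cite{HM} independently treat uniform domains, for a class of kernels that excludes the integrable ones. They prove an unweighted estimate on a cube by compactness and linearization. They then apply the theorems of Harutyunyan \cite{H}, which insert the kernel by telescoping along dyadic cubes and pass from cubes to the domain by truncating the seminorm.

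In the proof below the $L^p$ estimate is used once, on $\Omega$ itself, so no uniformity in it is needed. The single inequality \eqref{eq:idea} replaces the multiscale analysis and deals with the boundary at the same time.

The linear inequality with the kernel $|z|^{-n-sp}$ was proved on $C^1$ domains in \cite{HMMS}, on uniform domains in \cite{ADDLO}, and on Lipschitz domains, endpoint exponents included, in \cite{MS}. More general kernels appear in \cite{Scott,HM}. On John domains, \cite{ADDLO} gives a version with truncated seminorms. As far as we know, Theorems~\ref{thm:main} and~\ref{thm:korn} are new for general John domains.

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:further} we comment on the hypotheses and prove Theorem~\ref{thm:korn}.

\smallskip
\noindent\textbf{Attribution.}
Lemma~\ref{lem:frame} is a variant of Kohn's lemma \cite[Proposition 3.13]{Kohn}. Related statements are in \cite{John,ATV}, and the proof by inner products and polar decomposition is the usual one in distance geometry; compare \cite{AJP} and \cite[Lemma 3.4]{Scott}. Proposition~\ref{prop:Lp} is a shortened form of Scott's argument, itself inspired by \cite{Kohn}, in which a good frame is found by averaging and the local rigid motions are chained. Lengthening the step and absorbing is the device behind Marchaud's inequality for moduli of smoothness \cite{Marchaud}; see \cite{JS} for that inequality on domains. The contribution of this paper is the truss in Proposition~\ref{prop:seminorm}, which makes that device available for bond strains up to the boundary.

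\section{Geometric rigidity}\label{sec:proof}

Constants denoted by $C$ may change from line to line and never depend on $v$ or $\psi$.

\subsection{Rigidity in the Lebesgue norm}

The first estimate requires no regularity of the boundary.

\begin{proposition}\label{prop:Lp}
Let $\Omega$ be a bounded domain and let $\rho$ satisfy \eqref{K}. There is $C=C(n,p,\rho,\Omega)$ such that every measurable $v:\Omega\to\R^n$ admits $\psi\in\scR$ with $\|v-\psi\|_{L^p(\Omega)}^p\le CE(v)$.
\end{proposition}

For $t>0$, we call $(a_0,\dots,a_n)$ a \emph{$t$-frame} if $|a_i-a_0-te_i|\le t/(2n)$ for $1\le i\le n$. The next lemma says that a point is stably located by its distances to a frame.

\begin{lemma}\label{lem:frame}
Let $(a_0,\dots,a_n)$ be a $t$-frame, let $X\subset\overline{B(a_0,Rt)}$ be a set containing its points, and let $v:X\to\R^n$ be any map. There is $\phi\in\scR$ such that
\begin{equation}\label{eq:frame}
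|v(x)-\phi(x)|\le C(n,R)\Big(\sum_{0\le i<j\le n}\delta(a_i,a_j)+\sum_{i=0}^n\delta(x,a_i)\Big)\qquad\text{for all }x\in X.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $v$ by $t^{-1}(v(a_0+t\,\cdot)-v(a_0))$, we may assume that $t=1$ and $a_0=v(a_0)=0$. The matrix $P$ with columns $a_1,\dots,a_n$ satisfies $\|P-I\|\le1/2$, so $\|P^{-1}\|\le2$. Let $F$ be the matrix with $Fa_i=v(a_i)$ for all $i$. Take a polar decomposition $F=QS$, with $Q$ orthogonal and $S$ symmetric positive semidefinite, and put $\phi(x)=Qx$.

Fix $x\in X$ and let $\eta$ be the quantity in parentheses in \eqref{eq:frame}. Note that $|v(x)|\le R+\eta$. If $\eta\ge1$, then $|v(x)-Qx|\le2R+\eta\le(2R+1)\eta$, as required.

Suppose that $\eta<1$, and let $y,z\in\{a_0,\dots,a_n,x\}$. The numbers $|y-z|$ and $|v(y)-v(z)|$ are at most $2R+1$ and differ by at most $\eta$, so their squares differ by at most $C\eta$. Since $a_0=v(a_0)=0$, the identity $2\,y\cdot z=|y|^2+|z|^2-|y-z|^2$ gives
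\[
|v(y)\cdot v(z)-y\cdot z|\le C\eta.
\]
For $(y,z)=(a_i,a_j)$ and $(y,z)=(a_i,x)$ this reads
\[
|a_i\cdot(S^2-I)a_j|\le C\eta,\qquad|a_i\cdot(F^Tv(x)-x)|\le C\eta.
\]
As $\|P^{-1}\|\le2$, it follows that $\|S^2-I\|+|F^Tv(x)-x|\le C\eta$. The eigenvalues of $S$ are nonnegative, so $\|F-Q\|=\|S-I\|\le\|S^2-I\|$. Therefore
\[
|v(x)-Qx|=|Q^Tv(x)-x|\le\|Q-F\|\,|v(x)|+|F^Tv(x)-x|\le C\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lp}]
Call a nonempty open set $U\subset\Omega$ \emph{good} if there is a constant $C_U$ such that every measurable $v$ admits $\psi_U\in\scR$ with $\|v-\psi_U\|_{L^p(U)}^p\le C_UE(v)$. Fix $d>0$ with $\rho(d)>0$.

\emph{If $\diam U\le d$, then $U$ is good.} Choose a ball $B(y,2t)\subset U$, and let $B_i=B(y+te_i,t/(4n))\subset U$ for $0\le i\le n$. Every $a\in B_0\times\dots\times B_n$ is a $t$-frame. Lemma~\ref{lem:frame}, with $X=U$ and $R=d/t$, gives $\phi_a\in\scR$ such that
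\[
\int_U|v-\phi_a|^p\dd x\le C\Big(\sum_{i<j}\delta(a_i,a_j)^p+\sum_i\int_U\delta(x,a_i)^p\dd x\Big).
\]
The mean of the right-hand side over $a\in B_0\times\dots\times B_n$ is at most $C\int_U\int_U\delta^p\le C\rho(d)^{-1}E(v)$, with $C$ depending on $U$. Take $\psi_U=\phi_a$ for an $a$ at which the right-hand side does not exceed its mean.

\emph{If $U$ and $V$ are good and $U\cap V\ne\emptyset$, then $U\cup V$ is good.} The norms of $L^p(V)$ and $L^p(U\cap V)$ are equivalent on the finite-dimensional space of affine maps. Hence
\[
\|\psi_U-\psi_V\|_{L^p(V)}\le C\big(\|v-\psi_U\|_{L^p(U\cap V)}+\|v-\psi_V\|_{L^p(U\cap V)}\big)\le CE(v)^{1/p},
\]
so $\psi_U$ serves on $V$ as well.

Being bounded, $\Omega$ is a finite union of nonempty open sets of diameter at most $d$. Since $\Omega$ is connected, these can be ordered so that each one after the first meets the union of its predecessors. Thus $\Omega$ is good.
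\end{proof}

\subsection{Rigidity in the nonlocal seminorm}

The following estimate plays the role of Korn's second inequality.

\begin{proposition}\label{prop:seminorm}
Let $\Omega$ and $\rho$ be as in Theorem~\ref{thm:main}. There is $C=C(n,p,\rho,\Omega)$ such that, for every $v\in L^p(\Omega;\R^n)$ and every affine map $\psi$,
\[
[v-\psi]_{\cS^{\rho,p}(\Omega)}^p\le C\big(E(v)+\|v-\psi\|_{L^p(\Omega)}^p\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the truss.} Let $M=(2+\sqrt n)/\kappa$, let $\cM=\Z^n\cap B(0,M)$, and let $N$ be the cardinality of $\cM$. If $x\in\Omega$ and $0<Mt\le r_1$, then by \eqref{D} the set $\Omega\cap B(x,Mt)$ contains a ball of radius $(2+\sqrt n)t$. Moving its center to a nearest point of the lattice $x+t\Z^n$, we find that
\begin{equation}\label{eq:lattice}
B(x+tm,2t)\subset\Omega\cap B(x,Mt)\qquad\text{for some }m\in\cM.
\end{equation}
Since $q<2^{n+p}$, we can now fix $\lambda=2^k$, with $k$ an integer, so large that
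\begin{equation}\label{eq:lambda}
\lambda>n^2+1\qquad\text{and}\qquad2^{p-1}Nq^k\lambda^{-n-p}\le\tfrac12.
\end{equation}

Given $x\in\R^n$, $h\ne0$ and $m\in\cM$, put $t=2\lambda|h|_1$ and define the $n+4$ \emph{nodes}
\[
x,\qquad x+h,\qquad a_i=x+(i+2)h+t(m+e_i)\quad(0\le i\le n),\qquad a_0+\lambda h.
\]
A \emph{bar} is a pair of different nodes. The coefficients of $h$ in this list are $0,1,\dots,n+2$ and $\lambda+2$, which are distinct integers in $[0,2\lambda)$. So for each bar $\{y,z\}$ we have $z-y=T(h)$, where
\begin{equation}\label{eq:T}
T(h)=ch+2\lambda|h|_1\,\ell,\qquad c\in\Z,\quad0<|c|<2\lambda,\quad\ell\in\Z^n.
\end{equation}
Here $c$ and $\ell$ depend only on $m$ and on the places of $y$ and $z$ in the list. The maps $T$ that occur thus form a finite set $\cT$. Choose an integer $j\ge k$ such that $|T(h)|\le2^j|h|$ for all $T\in\cT$ and all $h$. Then choose $\tau>0$ such that $|h|\le\tau$ implies $2^j|h|<r_0$ and $Mt\le r_1$.

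\smallskip
\emph{Step 2: comparison of two parallel bonds.} Let $u=v-\psi$. Suppose that $x,x+h\in\Omega$ and $0<|h|\le\tau$, and take $m$ as in \eqref{eq:lattice}. Since $(n+2)|h|\le(\lambda+2)|h|<t$, the nodes $a_0,\dots,a_n$ and $a_0+\lambda h$ lie in $B(x+tm,2t)$. Hence all the nodes lie in $\Omega\cap B(x,Mt)$. Moreover, $(a_0,\dots,a_n)$ is a $t$-frame, because
\[
|a_i-a_0-te_i|=i|h|\le\frac{nt}{2\lambda}\le\frac{t}{2n}.
\]
Lemma~\ref{lem:frame}, applied to the set of nodes with $R=2M$, gives $\phi\in\scR$ such that $|v-\phi|\le C\sum_{\text{bars}}\delta(y,z)$ at every node. The expression
\[
w(x+h)-w(x)-\lambda^{-1}\big(w(a_0+\lambda h)-w(a_0)\big)
\]
is linear in $w$ and vanishes when $w$ is affine. It therefore takes the same value at $w=u$ as at $w=v-\phi$. This proves \eqref{eq:idea} with $a=a_0$, and so
\begin{equation}\label{eq:pointwise}
|u(x+h)-u(x)|^p\le2^{p-1}\lambda^{-p}\,|u(a_0+\lambda h)-u(a_0)|^p+C\sum_{\text{bars }\{y,z\}}\delta(y,z)^p.
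\end{equation}

\smallskip
\emph{Step 3: integration and absorption.} Interpret $|u(z)-u(y)|$ and $\delta(y,z)$ as $0$ unless $y,z\in\Omega$, and set
\[
f(h)=\int_{\R^n}|u(x+h)-u(x)|^p\dd x,\qquad g(h)=\int_{\R^n}\delta(x,x+h)^p\dd x,
\]
so that $[u]_{\cS^{\rho,p}(\Omega)}^p=\int\rho f$ and $E(v)=\int\rho g$. Once its right-hand side is summed over all $m\in\cM$, inequality \eqref{eq:pointwise} holds for every $x\in\R^n$. For fixed $h$ and $m$, each node is $x$ plus a constant vector. Integration in $x$ therefore gives
\begin{equation}\label{eq:fg}
f(h)\le2^{p-1}N\lambda^{-p}f(\lambda h)+C\sum_{T\in\cT}g(T(h)),\qquad0<|h|\le\tau.
\end{equation}

On the closed orthant with sign vector $\sigma\in\{\pm1\}^n$ we have $|h|_1=\sigma\cdot h$. There the map \eqref{eq:T} is given by the matrix $cI+2\lambda\,\ell\sigma^T$. Its determinant $c^{n-1}(c+2\lambda\,\ell\cdot\sigma)$ is a nonzero integer, because $c$ is not a multiple of $2\lambda$. By \eqref{eq:doubling} and a linear change of variables on each of the $2^n$ orthants,
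\begin{equation}\label{eq:bars}
\int_{|h|\le\tau}\rho(h)\,g(T(h))\dd h\le q^j\int_{\R^n}\rho(T(h))\,g(T(h))\dd h\le2^nq^jE(v).
\end{equation}

For $\varepsilon>0$ let $J_\varepsilon=\int_{|h|>\varepsilon}\rho f$. This is finite, since
\begin{equation}\label{eq:long}
J_\varepsilon\le\rho(\varepsilon)\int_\Omega\int_\Omega|u(x)-u(y)|^p\dd y\dd x\le2^p\rho(\varepsilon)\,|\Omega|\,\|u\|_{L^p(\Omega)}^p.
\end{equation}
By \eqref{eq:doubling} again,
\begin{equation}\label{eq:dilate}
\int_{\varepsilon<|h|\le\tau}\rho(h)f(\lambda h)\dd h\le q^k\int_{|h|>\varepsilon}\rho(\lambda h)f(\lambda h)\dd h\le q^k\lambda^{-n}J_\varepsilon.
\end{equation}
Now let $\varepsilon<\tau$, multiply \eqref{eq:fg} by $\rho(h)$, and integrate over $\varepsilon<|h|\le\tau$. By \eqref{eq:dilate}, \eqref{eq:lambda} and \eqref{eq:bars},
\[
J_\varepsilon-J_\tau\le\tfrac12J_\varepsilon+CE(v).
\]
Hence $J_\varepsilon\le2J_\tau+CE(v)$. Let $\varepsilon\to0$, and bound $J_\tau$ by \eqref{eq:long}.
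\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $E(v)<\infty$. Proposition~\ref{prop:Lp} gives $\psi\in\scR$ with $\|v-\psi\|_{L^p(\Omega)}^p\le CE(v)$. In particular $v\in L^p(\Omega;\R^n)$, and Proposition~\ref{prop:seminorm} gives $[v-\psi]_{\cS^{\rho,p}(\Omega)}^p\le CE(v)$.
\end{proof}

\section{Further discussion}\label{sec:further}

\subsection{Examples of domains and kernels}

Bounded John domains, and in particular bounded uniform domains, satisfy \eqref{D}. In a John domain there are $x_0\in\Omega$ and $c\in(0,1]$ such that each $x\in\Omega$ is joined to $x_0$ by a curve $\gamma$ in $\Omega$, parametrized by arc length from $x$, with $\dist(\gamma(s),\partial\Omega)\ge cs$. Let $0<r\le\dist(x_0,\partial\Omega)$. If $\gamma$ has length at least $r/2$, then $B(\gamma(r/2),cr/2)\subset\Omega\cap B(x,r)$. Otherwise $B(x,r/2)\subset B(x_0,r)\subset\Omega$.

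The proof used only three properties of $\rho$: it is bounded outside each neighborhood of the origin, it has a positive lower bound near the origin, and it satisfies \eqref{eq:doubling} with $q<2^{n+p}$. An extra constant factor in \eqref{eq:doubling} does no harm, since it is offset by a larger $k$ in \eqref{eq:lambda}. As a result the proof also covers the kernels of \cite[Section 2]{HM}. Up to equivalence, these are positive and radial, and among other conditions they satisfy
\[
\rho(r)\le c_1\rho(s)\quad(0<s\le r),\qquad G(r):=\int_0^rs^{n+p-1}\rho(s)\dd s\le c_3\,r^{n+p}\rho(r)\quad(r>0).
\]
The second condition says that $G\le c_3rG'$ almost everywhere, so $G(2^jr)\ge2^{j/c_3}G(r)$. The two conditions together show that $G(r)$ is comparable to $r^{n+p}\rho(r)$. Hence \eqref{eq:doubling} holds, up to a constant factor, with $q=2^{n+p-1/c_3}$.

The strict inequality $q<2^{n+p}$ enters only in \eqref{eq:lambda}, and in general it cannot be dropped \cite[Section 5.1]{Scott}. We have not tried to optimize the growth of the constant as $q\to2^{n+p}$. For fractional kernels, that growth is discussed in \cite{Scott,MS,H}.

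\subsection{The nonlocal Korn inequality}

The proof of Theorem~\ref{thm:korn} rests on a classical identity for infinitesimal rigid motions; compare \cite[Section 3.1]{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:korn}]
Redefine
\[
\delta(x,y):=\left|(v(x)-v(y))\cdot\frac{x-y}{|x-y|}\right|,\qquad\delta(x,x):=0,
\]
and replace $\scR$ by the class of maps $Ax+b$ with $A^T=-A$. The proofs of Propositions~\ref{prop:Lp} and~\ref{prop:seminorm} use only that $\delta$ is nonnegative, symmetric and Borel, that $\scR$ consists of affine maps, and that Lemma~\ref{lem:frame} holds. So it suffices to prove the lemma in the new setting.

Normalize as before, and define $P$, $F$ and $\eta$ as before. For $y,z\in\{a_0,\dots,a_n,x\}$,
\[
|v(y)\cdot z+v(z)\cdot y|=\big|v(y)\cdot y+v(z)\cdot z-(v(y)-v(z))\cdot(y-z)\big|\le4R\eta.
\]
Taking $(y,z)=(a_i,a_j)$ and $(y,z)=(a_i,x)$, and using $\|P^{-1}\|\le2$, we obtain
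\[
\|F+F^T\|+|v(x)+F^Tx|\le C\eta.
\]
With $\phi(x)=\frac12(F-F^T)x$ it follows that
\[
|v(x)-\phi(x)|=\big|v(x)+F^Tx-\tfrac12(F+F^T)x\big|\le C\eta.\qedhere
\]
\end{proof}

\end{document}
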